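\pdfoutput=1
\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\supp}{supp}

\title{Quasi-polynomially many basic tropical polynomials are\\
necessary and sufficient to generate the $r$-symmetric semifield}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider the action of $S_n$ on the rows of real $n\times r$ matrices. Kubo
proved that the $\binom{n+r}{r}-1$ nonconstant basic $r$-symmetric tropical
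polynomials, which have degree at most $n$, generate the semifield of
invariant tropical rational functions. We determine how many of them are
needed. A subfamily generates if and only if it separates orbits, and the
least size of such a subfamily is
$\sum_{1\le j\le \log_2 n+1}\binom rj(tn/2^j)^j$ for some $t$ between $1/2$
and $55$. The upper bound comes from an explicit subfamily; for $r=n$ it has
$n^{(1+o(1))\log_2 n}$ members in place of $4^{n-o(n)}$. No other invariant
tropical polynomials of degree at most $n$ do essentially better: the size of
our family is optimal up to a constant factor when $n$ or $r$ is fixed, and
its logarithm is asymptotically optimal whenever $nr\to\infty$. Deciding
whether a given subfamily generates is coNP-complete already for $n=3$. We
also answer two questions of Kubo on size versus degree. Separating families
of size polynomial in $nr$ do not exist in degree bounded in terms of $n$,
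nor in degree $O(nr)$, although explicit generating families of polynomial
size exist in degree $O((nr)^{1+\eta})$ for each $\eta>0$. On the other hand,
the invariant semifield of every permutation group $G\le S_N$ is generated by
$2N-1$ tropical polynomials of degree polynomial in $N$.
\end{abstract}

\noindent\textbf{Keywords:} tropical polynomial; multisymmetric functions;
semifield; generating sets; separating invariants; switching components.\\
\textbf{MSC 2020:} 14T10; 13A50; 12K10; 05E05.

\section{Introduction}\label{sec:intro}

A multiset of $n$ points of $\R^r$ is an orbit of the symmetric group $S_n$
acting on the rows of matrices in $\R^{n\times r}$. The \emph{basic
$r$-symmetric tropical polynomials} $b_c$ of \cite{Kubo2019} are max-plus
invariants of this action, one for each $c\in\N^r$ with
$|c|:=c_1+\dots+c_r\le n$; here $0\in\N$. Kubo showed that they separate
orbits \cite[Theorem~3.4]{K1}, and then that they generate the semifield of
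invariant tropical rational functions \cite[Theorem~3.5]{K2}. The degree
bound $n$ is the best possible. The number $\binom{n+r}{r}-1$ of generators,
however, is exponential when $r$ is comparable to $n$, and both papers leave
open how much of the family is needed.

We answer this for all $n$ and $r$. Let $\beta(n,r)$ be the least size of a
generating subfamily of the basic family, and put
\begin{equation}\label{eq:k}
k=k(n,r):=\min\{r,\lfloor\log_2 n\rfloor+1\},\qquad
\Psi_{n,r}(t):=\sum_{j=1}^{k}\binom rj\Bigl(\frac{tn}{2^j}\Bigr)^{j}.
\end{equation}

\begin{theorem}[= Theorem~\ref{th:gen}]
A subfamily of the basic family generates the invariant semifield if and only
if it separates orbits. Moreover
\[
\Psi_{n,r}(1/2)\;\le\;\beta(n,r)\;\le\;\Psi_{n,r}(55),
\]
and the upper bound holds for an explicit generating subfamily $F^\ast$.
\end{theorem}

In particular $(nr)^{O(\log n)}$ basic polynomials generate. For fixed $r$ and
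large $n$, the proportion of the basic family that is needed is
$r!\,2^{-r^2+O(r)}$. The lower bound persists when arbitrary invariant
tropical polynomials of degree at most $n$ are allowed: every generating
family of them has $\beta(n,r)^{1-o(1)}$ or more members as $nr\to\infty$
(Corollary~\ref{cor:optimal}).

The closest earlier results are in \cite[Section~4]{K1}: the values on at
most two columns separate for all $r$ exactly when $n\le3$, and for
$(n,r)=(8,3)$ they fail even together with the values of top degree. The
equivalence of generating and separating was proved in
\cite[Corollary~3.9]{K2} under the hypothesis that all single-column values
are present; we show that this hypothesis is automatic. A description of the
minimal separating subfamilies is asked for in \cite[Section~5]{K1}. We give
one for $\min\{n,r\}\le2$ and for $n=3$. The case $n=3$ shows that no
efficiently checkable description exists in general, unless
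$\mathrm P=\mathrm{NP}$.

Two further questions, on size versus degree, are raised in
\cite[Remark~4.6]{K2}. The first asks for an explicit separating family for
the row action, of size polynomial in $nr$ and degree polynomial in $n$.
There is none, explicit or otherwise (Corollary~\ref{cor:nopoly}). The second
concerns an arbitrary group $G\le S_N$, the setting of Derksen \cite{Derksen}.
Building on \cite{Derksen} and on the max filters of Cahill, Iverson, Mixon,
and Packer \cite{CIMP}, Kubo obtained $N+N!/|G|$ generators of degree at most
$\max\{N,\binom N2\}$, and $3N$ generators with no degree bound
\cite[Corollaries~4.2 and~4.5]{K2}. The question is whether linear size and
polynomial degree are compatible. They are: Theorem~\ref{th:general} gives
$2N-1$ generators of polynomial degree. It also reduces the number of
generators in degree $\max\{N,\binom N2\}$ to $O(N^2\log^2N)$.

The upper bound on $\beta(n,r)$ comes from showing that two different
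multisets disagree in many basic values. Restrict them to a minimal set of
$j$ columns on which they differ. Below the lexicographically largest point
of their difference lies a distorted cube of $2^j$ points. Its vertices
produce ties in the assignment problem that defines $b_c$, and every way of
breaking the ties gives an index $c$ at which the two multisets disagree.
There is enough freedom to prescribe $j-1$ coordinates of $c$ modulo a number
of order $2^j/j$. The lower bound uses the even and odd vertices of an actual
cube, padded with further rows that move the set of disagreement to any
desired position. The passage from separation to generation is always made by
the penalty formula of \cite{K2}. Section~\ref{sec:gen} treats the basic
family, Section~\ref{sec:low} other invariants of low degree, and
Section~\ref{sec:general} other groups.

\section{Preliminaries}\label{sec:prelim}

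\subsection{Basic values}

We write $[M]$ for the multiset of rows of $M=(m_{i\alpha})\in\R^{n\times r}$,
$e_\alpha$ for a standard basis vector, $\one_S$ for the indicator vector of a
set $S$, and $\one$ for the all-ones vector. Vectors in $\N^J$ are extended by
zero outside $J$. For $c\in\N^r$ with $|c|\le n$,
\[
b_c(M)=\max\sum_{\alpha=1}^r\sum_{i\in I_\alpha}m_{i\alpha},
\]
the maximum being over pairwise disjoint sets of rows $I_1,\dots,I_r$ with
$\#I_\alpha=c_\alpha$. We say that the rows in $I_\alpha$ are \emph{assigned}
to column $\alpha$. A subfamily of the basic family is identified with its
set $F$ of nonzero indices.

It is useful to assign the remaining rows to an extra column $0$, as in
\cite[Proposition~4.5]{K1}. Put $E:=\{0,\dots,r\}$ and
$\hat c:=(n-|c|,c_1,\dots,c_r)\in\N^E$. For $X\in\R^{n\times E}$ let $B_c(X)$
be the largest value of an assignment giving exactly $\hat c_\alpha$ rows to
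each column $\alpha\in E$, and let $\bar X\in\R^{n\times r}$ have entries
$x_{i\alpha}-x_{i0}$. Then
\begin{equation}\label{eq:hom}
b_c(\bar X)=B_c(X)-\sum_i x_{i0}.
\end{equation}
If $X$ has entries in $\{0,1\}$, then $B_c(X)$ is the matching number of the
bipartite graph that joins row $i$ to $\hat c_\alpha$ copies of $\alpha$
whenever $x_{i\alpha}=1$. By K\H onig's theorem,
\begin{equation}\label{eq:konig}
B_c(X)=\min_{T\subseteq E}\Bigl(\sum_{\alpha\in T}\hat c_\alpha+N_X(T)\Bigr),
\end{equation}
where $N_X(T)$ is the number of rows of $X$ whose support is not contained
in $T$.

\subsection{Separation and generation}

A \emph{tropical polynomial} of degree at most $D$ on $\R^N$ is a finite
maximum of functions $x\mapsto a_z+\langle z,x\rangle$ with \emph{coefficients}
$a_z\in\R$ and \emph{exponents} $z\in\N^N$, $|z|\le D$. A \emph{tropical
rational function} is a difference of two tropical polynomials; this class is
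closed under $\max$, $\min$, $+$ and $-$. Let $G\le S_N$, let $\mathcal F$ be a
finite family of $G$-invariant tropical polynomials, and let $\Phi$ be the map
whose components are its members. The family \emph{separates} if $\Phi$ is
injective on orbits. It \emph{generates} if every invariant tropical rational
function is $h\circ\Phi$ with $h$ tropical rational. A generating family
separates, because
\[
d(x,y):=\min_{g\in G}\|x-g\cdot y\|_\infty
\]
is, for fixed $y$, an invariant tropical rational function of $x$. The partial
converse below is a case of \cite[Theorem~4.1]{K2}. We include the proof,
with a direct argument for the lower Lipschitz bound (compare \cite{BT}).

\begin{proposition}[Kubo's criterion]\label{prop:criterion}
Suppose that $\mathcal F$ separates and that its members have all coefficients
zero. Suppose also that the coordinates can be partitioned into blocks such
that, for each block and each $i$ from $1$ to its size, the sum of the $i$
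largest coordinates of the block belongs to $\mathcal F$. Then $\mathcal F$
generates.
\end{proposition}

\begin{proof}
The nonnegative functions $d(x,y)$ and $\|\Phi(x)-\Phi(y)\|_\infty$ have the
same zeros, and both are linear on the cones of some finite complete pointed
fan in $\R^{2N}$. Comparing them on the rays gives a constant $\lambda$ with
$d(x,y)\le\lambda\|\Phi(x)-\Phi(y)\|_\infty$. Taking consecutive differences
of the partial sums and then permuting within blocks, we get finitely many
integer linear maps $T_j$ such that each $x$ equals $T_j\Phi(x)$ for some $j$.
Let $f$ be an invariant tropical rational function, with
$\ell^\infty$-Lipschitz constant $L_f$, and let $\kappa\ge\lambda L_f$ be an
integer. For $w=\Phi(x)$,
\[
f(x)=\min_j\bigl[f(T_jw)+\kappa\,\|w-\Phi(T_jw)\|_\infty\bigr].
\]
Indeed one term equals $f(x)$, and every term is at least
$f(T_jw)+L_f\,d(x,T_jw)\ge f(x)$. The right side is tropical rational in $w$.
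\end{proof}

\section{The sparse generation theorem}\label{sec:gen}

\subsection{Four lemmas}

A nonzero function with vanishing line sums in $j$ coordinate directions has
at least $2^j$ points in its support. Bounds of this kind are familiar for
null designs \cite{FP} and in discrete tomography. We need to know where the
points lie. Call a vector \emph{negative} if all its coordinates are strictly
negative.

\begin{lemma}[distorted cube]\label{lem:cube}
Let $\nu:\R^j\to\Z$ be finitely supported, with sum zero on every line
parallel to a coordinate axis. Suppose that $0$ is the lexicographically
largest point of its support. Then for every $S\subseteq\{1,\dots,j\}$ there
is a point $p_S$ whose coordinates vanish on $S$ and are strictly negative off
$S$, such that $\nu(p_S)$ has the sign of $(-1)^{j-\#S}\nu(0)$. The sum of
$\nu$ over all negative points is $(-1)^j\nu(0)$.
\end{lemma}

\begin{proof}
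Put $p_{\{1,\dots,j\}}=0$ and use downward induction on $S$. Let $\alpha$ be
the least index outside $S$. The first $\alpha$ coordinates of
$p_{S\cup\{\alpha\}}$ vanish. The line through this point in direction
$e_\alpha$ contains a point $p_S$ at which $\nu$ has the opposite sign. The
first nonzero coordinate of $p_S$ is the $\alpha$th, so it is negative by the
maximality of $0$.

For the last assertion, let $\chi_\alpha$ be the indicator function of
$\{x_\alpha\ge0\}$ and expand $\prod_\alpha(1-\chi_\alpha)$. A term omitting
some $\chi_\alpha$ is constant in direction $e_\alpha$, so it sums to zero
against $\nu$. The remaining term gives $(-1)^j\nu(0)$, since $0$ is the only
point of the support with no negative coordinate.
\end{proof}

The next proof compares two quantities that also underlie the reconstruction
algorithm of \cite[Section~3]{K1}: the dual value $G_M$ and the number of
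negative rows.

\begin{lemma}[many disagreements]\label{lem:many}
Suppose $[M]\ne[M']$. Then there are a set $J\subseteq\{1,\dots,r\}$ with
$1\le\#J\le k$, a vector $a\in\N^J$, and a parity, with the following
property. Let $\mathcal P$ be the set of nonempty subsets of $J$ whose size
has that parity. For every choice of elements $\alpha_S\in S$, the vector
\[
c=a+\sum_{S\in\mathcal P}e_{\alpha_S}
\]
satisfies $|c|\le n$ and $b_c(M)\ne b_c(M')$.
\end{lemma}

\begin{proof}
Take a minimal set $J$ of columns on which the multisets of rows differ, put
$j=\#J$, and discard the other columns. Let $\nu(x)$ be the multiplicity of
$x$ in $[M]$ minus its multiplicity in $[M']$. By minimality, $\nu$ has sum
zero on all axis-parallel lines. A common translation of all rows does not
change $b_c(M)-b_c(M')$, so we may assume that Lemma~\ref{lem:cube} applies.
Exchanging $M$ and $M'$ if necessary, assume $(-1)^j\nu(0)<0$. Then $p_S$ is
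a row of $M$ for $\#S$ odd and a row of $M'$ for $\#S$ even, and $M$ has fewer
negative rows than $M'$. The $p_S$ are distinct, so $2^{j-1}\le n$ and
$j\le k$.

Put $G_M:=\sum_i\max\{0,\max_\alpha m_{i\alpha}\}$, so that $b_c(M)\le G_M$ for
all $c$. Call $c$ \emph{greedy} for $M$ if it arises by leaving the negative
rows unassigned and assigning every other row to a column holding a largest
entry of that row. Then $b_c(M)=G_M$. A row $p_S$ with $S\ne\emptyset$ may be
assigned to any column in $S$. Hence the greedy vectors for $M$ include a set
of the form in the statement, with odd parity, and those for $M'$ include one
with even parity.

If $G_M<G_{M'}$, every $c$ greedy for $M'$ has $b_c(M)\le G_M<b_c(M')$.
If $G_M\ge G_{M'}$, let $c$ be greedy for $M$. Any assignment of $|c|$ rows of
$M'$ uses a negative row, so $b_c(M')<G_{M'}\le G_M=b_c(M)$.
\end{proof}

In the other direction we need pairs that disagree in few basic values. The
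unpadded pairs in the next two lemmas are standard switching components; the
cube of dimension three appears in \cite[Proposition~4.4]{K1}.

\begin{lemma}[padded cube]\label{lem:padded}
Let $F$ be a separating subfamily. Let $J\subseteq E$ with
$J\not\subseteq\{0\}$, and let $a\in\N^J$ with $|a|=n-2^{\#J-1}$. Then some
$c\in F$ satisfies $\supp\hat c=J$ and $\hat c_\alpha>a_\alpha$ for all
$\alpha\in J$. In particular $F$ contains every nonzero $c$ with
$\#\supp\hat c\le2$.
\end{lemma}

\begin{proof}
Let $X$ have the rows $\one_S$ for the even subsets $S\subseteq J$, and $X'$
those for the odd subsets. Add $a_\alpha$ copies of the row $e_\alpha$ to both,
for each $\alpha\in J$. If $T$ meets $J$, then $T\cap J$ has equally many even
and odd subsets, so $N_X(T)=N_{X'}(T)$. Otherwise $N_X(T)=n-1$ and
$N_{X'}(T)=n$. By \eqref{eq:konig},
\[
B_c(X)=\min\{B_c(X'),\,n-1\}.
\]
The columns $0$ of $X$ and $X'$ have equal sums, as $J\ne\{0\}$. So by
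\eqref{eq:hom}, $b_c(\bar X)\ne b_c(\bar X')$ if and only if $B_c(X')=n$.
This happens for some $c$, since $X'$ has no zero row. Thus
$[\bar X]\ne[\bar X']$, and it happens for some $c\in F$. An assignment of
value $n$ sends each row of $X'$ into its support. It therefore uses only
columns in $J$, and sends the $a_\alpha+1$ rows equal to $e_\alpha$ to
column $\alpha$.

When $\#J\le2$ we have $2^{\#J-1}=\#J$, which forces $\hat c=a+\one_J$. This
gives the last assertion.
\end{proof}

\begin{lemma}[padded hexagon]\label{lem:hexagon}
Let $r=2$ and $a\in\N^E$ with $|a|=n-3$. Let $X$ have the three rows
$\one-e_\alpha$ and $X'$ the three rows $e_\alpha$, and add $a_\alpha$ copies
of $e_\alpha$ to both, for each $\alpha\in E$. Then
$b_c(\bar X)\ne b_c(\bar X')$ if and only if $\hat c=a+\one$.
\end{lemma}

\begin{proof}
For $T=\emptyset$ and $T=E$ the term in \eqref{eq:konig} equals $n$ for both
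matrices. For all other $T$ we have $N_X(T)=N_{X'}(T)+1$. Thus
$B_c(X)=\min\{B_c(X')+1,n\}$. The sum of column $0$ is larger by $1$ in $X$.
So the values differ exactly when $B_c(X')=n$, that is, when $\hat c=a+\one$.
\end{proof}

\subsection{The theorem}

Put $s_j:=\lceil 2^{j-3}/j\rceil$. For a nonempty $J\subseteq\{1,\dots,r\}$ of
size $j$ define
\[
F_J:=\bigl\{c\in\N^J:\ 0<|c|\le n,\ \ s_j\mid c_\alpha
\text{ for all }\alpha\in J\setminus\{\max J\}\bigr\},
\qquad
F^\ast:=\bigcup_{1\le\#J\le k}F_J .
\]

\begin{theorem}\label{th:gen}
Let $n,r\ge1$.
\begin{itemize}
\item[\textup{(i)}] A subfamily of the basic family generates the invariant
semifield if and only if it separates orbits.
\item[\textup{(ii)}] The subfamily $F^\ast$ generates, and
$\#F^\ast\le\Psi_{n,r}(55)$.
\item[\textup{(iii)}] Every generating subfamily has at least
$\Psi_{n,r}(1/2)$ members.
\end{itemize}
\end{theorem}

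\begin{proof}
(i) By Lemma~\ref{lem:padded}, a separating subfamily contains every
$b_{ie_\alpha}$, which is the sum of the $i$ largest entries of column
$\alpha$. Apply Proposition~\ref{prop:criterion} with the columns as blocks.

(ii) Let $[M]\ne[M']$, take $J$, $a$ and $\mathcal P$ from
Lemma~\ref{lem:many}, and put $j=\#J$. We choose the $\alpha_S$ so that
$c\in F_J$. If $s_j=1$, any choice works. Otherwise $j\ge3$. Put
$\omega=\max J$. For each $\alpha\in J\setminus\{\omega\}$, exactly $2^{j-3}$
members of $\mathcal P$ contain both $\alpha$ and $\omega$. Since
$(j-1)(s_j-1)<2^{j-3}$, we can reserve $s_j-1$ of these for each $\alpha$,
without reserving any set twice. Start with $\alpha_S=\omega$ on the reserved
sets and with arbitrary choices on the others. Switching a set reserved for
$\alpha$ from $\omega$ to $\alpha$ raises $c_\alpha$ by one and changes no
other coordinate except $c_\omega$. At most $s_j-1$ switches make $c_\alpha$
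divisible by $s_j$. Thus $F^\ast$ separates, and it generates by (i).

To count, put $x=n/2^j$, so $x\ge1/2$. For $j=1$ we have $\#F_J=n=2x$. For
$j\ge2$ put $y=\lfloor n/s_j\rfloor$; then $y+j-1\le8jx+j\le10jx$, and
\[
\#F_J\le(n+1)\binom{y+j-1}{j-1}
\le2^{j+1}x\Bigl(\frac{10\,ejx}{j-1}\Bigr)^{j-1}
\le(20\,ex)^j\le(55x)^j .
\]

(iii) Let $F$ generate, and let $I\subseteq\{1,\dots,r\}$ have size $j$, where
$1\le j\le k$. Again put $x=n/2^j$. It suffices to find $(x/2)^j$ or more
members of $F$ with support exactly $I$. Lemma~\ref{lem:padded} with $J=I$
gives one, which is enough if $x\le2$. If $x>2$, use $J=I\cup\{0\}$. There are
$\binom{n-2^j+j}{j}$ choices of $a$. One $c$ serves at most $\binom{2^j-1}{j}$
of them, because $\hat c-a$ is a composition of $2^j$ into $j+1$ positive
parts. The quotient of these binomial coefficients is at least
$(x-1)^j\ge(x/2)^j$.
\end{proof}

\begin{corollary}[asymptotic size]\label{cor:size}
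Put $\theta(n,r):=\max_{1\le j\le k}j\,(\log_2(nr)-j)$. Then
\[
\log_2\beta(n,r)=\theta(n,r)+O(k\log(k+1)),
\]
and this is $(1+o(1))\,\theta(n,r)$ as $nr\to\infty$. If $n$ or $r$ is fixed,
then $\beta(n,r)=\Theta((nr)^k)$.
\end{corollary}

\begin{proof}
The formula follows from $(r/j)^j\le\binom rj\le r^j$. Put $\lambda=\log_2(nr)$,
so $k\le\lambda+1$. For $\lambda\ge2$, the choice $j=\lceil k/2\rceil$ gives
\begin{equation}\label{eq:theta}
\theta(n,r)\ge k(\lambda-2)/4,
\end{equation}
so the error term is $o(\theta)$. If $n$ or $r$ is fixed, then $k$ is bounded
and $\theta=k\lambda+O(1)$.
\end{proof}

\begin{corollary}[irredundance]\label{cor:irredundant}
The basic family has no proper generating subfamily if and only if
$\min\{n,r\}\le2$.
\end{corollary}

\begin{proof}
If $\min\{n,r\}\le2$, every member is needed by Lemmas~\ref{lem:padded}
and~\ref{lem:hexagon}. Otherwise $e_1+e_2+e_3$ may be omitted. Indeed,
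Lemma~\ref{lem:many} produces either an index supported on at most two
columns or, when $\#J\ge3$, at least two different indices.
\end{proof}

\begin{remark}[powers of two]
For fixed $n=2^{k-1}$ and $r\to\infty$, the leading constant can be found
too: $\beta(n,r)=\binom rk+O(r^{k-1})$. If $\#J=k$ in the proof of
Lemma~\ref{lem:many}, the $p_S$ exhaust the rows of both matrices. Then
$G_M=G_{M'}=0$, the parity is odd, and $a=0$. So one index for each set of $k$
columns suffices, and Lemma~\ref{lem:padded} shows that one is needed.
\end{remark}

\subsection{Three points}

A $3$-uniform hypergraph is \emph{tight} \cite{ABN} if every colouring of its
vertices that uses exactly three colours has an edge with three different
colours. For $n=3$, let $H_F$ be the hypergraph on $E$ whose edges are the
three-element sets among the $\supp\hat c$, $c\in F$.

\begin{theorem}\label{th:three}
Let $n=3$ and $r\ge2$. A subfamily $F$ generates if and only if it contains
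every nonzero $c$ with $\#\supp\hat c\le2$ and $H_F$ is tight.
\end{theorem}

\begin{proof}
Let $F$ generate. The first condition holds by Lemma~\ref{lem:padded}. Let
$\chi:E\to\{0,1,2\}$ be surjective, with colours named so that $\chi(0)=0$.
Take the $3\times3$ matrices $X,X'$ of Lemma~\ref{lem:hexagon} with $a=0$.
Form $Y,Y'\in\R^{3\times E}$ by using their column $\chi(\alpha)$ as column
$\alpha$. Then $b_c(\bar Y)$ and $b_c(\bar Y')$ are the values of $\bar X$ and
$\bar X'$ at the index obtained by summing $\hat c$ over the colour classes.
They differ exactly when $\supp\hat c$ has three colours. Hence $H_F$ has an
edge with three colours.

Conversely, assume both conditions, and suppose that $[M]\ne[M']$ while
$b_c(M)=b_c(M')$ for $c\in F$. Give both matrices a zero column with index
$0$. Their column sums agree. Let $x_\alpha,x'_\alpha$ be the orthogonal
projections of their columns to the plane $\Pi=\one^\perp\subset\R^3$, on
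which $S_3$ acts as a dihedral group. For $\hat c=ie_\alpha+(3-i)e_\gamma$, the
value $b_c$ is the sum of column $\gamma$ plus the sum of the $i$ largest
entries of column $\alpha$ minus column $\gamma$. Therefore
\begin{equation}\label{eq:diff}
x'_\alpha-x'_\gamma\in S_3\cdot(x_\alpha-x_\gamma)\qquad(\alpha,\gamma\in E).
\end{equation}
All distances agree and $x_0=x_0'=0$, so $x'_\alpha=Ux_\alpha$ for one
orthogonal map $U$ of $\Pi$. As $[M]\ne[M']$, no element of $S_3$ agrees with
$U$ on all the $x_\alpha$. Thus $U\notin S_3$, and by \eqref{eq:diff} the
$x_\alpha$ are not collinear.

Each nonzero difference $x_\alpha-x_\gamma$ is fixed by $\sigma^{-1}U$ for
some $\sigma\in S_3$, and this map must be a reflection. Only three of the six
maps $\sigma^{-1}U$ are reflections, so the differences lie in three
directions. These are the directions of the sides of any triangle with
vertices among the $x_\alpha$. Relative to such a triangle, each $x_\alpha$
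therefore shares a barycentric coordinate with each vertex. Its coordinates
cannot all be $1$, so one of them is $0$; comparing with the corresponding
vertex shows that a second is $0$. Hence every $x_\alpha$ is a vertex, and
$\alpha\mapsto x_\alpha$ is a colouring of $E$ with exactly three colours.

Let $\{\alpha,\alpha',\gamma\}$ be an edge of $H_F$ with three colours. Then
$M$ and $M'$ agree at every $c$ with $\hat c$ supported in this edge. Subtract
column $\gamma$ from columns $\alpha$ and $\alpha'$. By \eqref{eq:hom}, the
two resulting $3\times2$ matrices have the same basic values, so they differ
by some $\sigma\in S_3$. Then $U$ agrees with $\sigma$ on the basis
$x_\alpha-x_\gamma$, $x_{\alpha'}-x_\gamma$ of $\Pi$, a contradiction. So $F$
separates, and it generates by Theorem~\ref{th:gen}(i).
\end{proof}

\begin{corollary}[exact size and complexity]
For $r\ge2$ we have $\beta(3,r)=r(r+2)+\lceil(r^2-1)/3\rceil$. Given $r$ and a
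subfamily $F$ for $n=3$, deciding whether $F$ generates is coNP-complete.
\end{corollary}

\begin{proof}
There are $r(r+2)$ nonzero $c$ with $\#\supp\hat c\le2$. By Diao, Liu,
Rautenbach, and Zhao \cite{DLRZ}, the least number of edges of a tight
$3$-uniform hypergraph on $v\ge3$ vertices is $\lceil v(v-2)/3\rceil$; take
$v=r+1$. By Zhuk \cite{Zhuk}, deciding whether a $3$-uniform hypergraph fails
to be tight (the no-rainbow problem) is NP-complete. Every $3$-uniform
hypergraph on $E$ is $H_F$ for an $F$ satisfying the first condition of
Theorem~\ref{th:three}.
\end{proof}

\section{Arbitrary invariants of low degree}\label{sec:low}

Let $\mu(n,r,D)$ be the least size of a generating family of invariant
tropical polynomials of degree at most $D$ on $\R^{n\times r}$. No such family
exists for $D<n$. In that case every exponent matrix has a zero row, so an
invariant has the same value at all matrices with rows $0,\dots,0,-t\one$,
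$t\ge0$. From now on $D\ge n$.

A \emph{pattern} on $s$ rows is a nonempty set $Z\subset\N^{s\times r}$, stable
under row permutations, whose members all have the same vector $c(Z)$ of
column sums. Put $f_Z(X):=\max_{z\in Z}\langle z,X\rangle$, and let $A(Z)$ be
the set of all rows of members of $Z$. A family of patterns separates if the
functions $f_Z$ do.

Call $w\in\R^r$ \emph{generic} if its coordinates are linearly independent
over $\mathbb Q$. Then $\langle w,\cdot\rangle$ has a unique maximizer $v$ on
$A(Z)$. For $s\ge2$, the \emph{deletion} $Z^w$ is obtained by taking the
members of $Z$ with last row $v$ and removing that row. It is a pattern on
$s-1$ rows, with
\[
c(Z^w)=c(Z)-v,\qquad A(Z^w)\subseteq A(Z).
\]

\begin{lemma}[degeneration]\label{lem:degen}
\leavevmode
\begin{itemize}
\item[\textup{(i)}] If patterns $Z_1,\dots,Z_m$ separate and $w$ is generic,
then $Z_1^w,\dots,Z_m^w$ separate.
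\item[\textup{(ii)}] Suppose that $m$ invariant tropical polynomials of degree
at most $D$ separate on $\R^{n\times r}$, and let $0\le h<n$. Then there is a
separating family of $m$ patterns $Z$ on $n-h$ rows with $|c(Z)|\le D$ and
$|v|\le D/(h+1)$ for all $v\in A(Z)$.
\end{itemize}
\end{lemma}

\begin{proof}
If $f=\max_z(a_z+\langle z,\cdot\rangle)$, then for small $t>0$
\begin{equation}\label{eq:local}
f(M_0+tX)=f(M_0)+t\max\{\langle z,X\rangle:\ z\text{ attains the maximum at }M_0\}.
\end{equation}

(i) Let $M_0$ have last row $w$ and all other rows zero, and use
\eqref{eq:local} for $X$ with last row zero. The maximum that appears is
$f_{Z^w}$, evaluated at the other rows of $X$. Different multisets of these
rows give different multisets $[M_0+tX]$, so separation is inherited.

(ii) Represent each polynomial by a set of terms of degree at most $D$ that is
stable under row permutations. Let all rows of $M_0$ equal $p$. For $p$
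outside finitely many hyperplanes, terms with different column sums have
different values at $M_0$. The maximizing exponents of each polynomial then
form a pattern, and these patterns separate by \eqref{eq:local}. Now delete
$h$ times, using a generic $w$ so close to $\one$ that each deleted row
maximizes $|v|$ on the current set of rows. For each pattern, the $h$ deleted
rows and any remaining row $v$ occur together in one matrix of total sum at
most $D$. Each deleted row has sum at least $|v|$, so $(h+1)|v|\le D$.
\end{proof}

\begin{lemma}[switching]\label{lem:switch}
Let $u_1,\dots,u_q\in\R^r$ be nonzero, with $q\ge2$, and let $s\ge2^{q-1}$.
Every separating family of patterns on $s$ rows has a member $Z$ such that
none of the forms $\langle u_i,\cdot\rangle$ is constant on $A(Z)$.
\end{lemma}

\begin{proof}
Rescale the $u_i$ so that their $2^q$ subset sums are distinct. Let $X$ and
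$X'$ have as rows the sums over the even and the odd subsets respectively,
padded with zero rows. Then $[X]\ne[X']$. For each $i$, up to the order of
rows, $X'$ arises from $X$ by adding $u_i$ to $2^{q-2}$ rows and subtracting
it from $2^{q-2}$ others. If $\langle u_i,\cdot\rangle$ is constant on $A(Z)$,
this changes no $\langle z,X\rangle$ with $z\in Z$, so $f_Z(X)=f_Z(X')$.
\end{proof}

\begin{theorem}[lower bounds]\label{th:lower}
Suppose that $m$ invariant tropical polynomials of degree at most $D$ separate
orbits on $\R^{n\times r}$. Then:
\begin{itemize}
\item[\textup{(i)}] $m\ge(r/D)^k$;
\item[\textup{(ii)}] if $D<2n$, then $m\ge\beta(n-\lfloor D/2\rfloor,r)$;
\item[\textup{(iii)}] if $D\le Cn$, with $r$ and the integer $C$ fixed, then
$m\ge n^r\exp(-O(\sqrt{\ln n}))$ as $n\to\infty$.
\end{itemize}
\end{theorem}

\begin{proof}
(i) Use Lemma~\ref{lem:degen}(ii) with $h=0$. Every set of $k$ columns lies in
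the support of some $c(Z)$. For $k=1$ this is clear, and for $k\ge2$ it
follows from Lemma~\ref{lem:switch} with coordinate vectors as the $u_i$. A
support has at most $D$ elements, so it contains at most a proportion
$(D/r)^k$ of these sets.

(ii) Take $h=\lfloor D/2\rfloor$. All rows of the resulting patterns lie in
$\{0,e_1,\dots,e_r\}$, so $f_Z=b_{c(Z)}$ for each of them. We obtain a
separating subfamily of the basic family on $n-h$ rows, which generates by
Theorem~\ref{th:gen}(i).

(iii) Take $h=\lfloor n/2\rfloor$. All rows of the resulting patterns lie in
the finite set $V=\{v\in\N^r:|v|\le2C\}$. Call $Z$ \emph{spanning} if $A(Z)$
affinely spans $\R^r$. Deletion never makes a nonspanning pattern spanning.
Since $V$ has finitely many subsets, Lemma~\ref{lem:switch} gives
$s_0=s_0(r,C)$ such that every separating family of patterns on $s_0$ rows,
with rows in $V$, has a spanning member. Fix generic $w_1,\dots,w_p$ such
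that, for every nonempty $A\subseteq V$, each vertex of the convex hull of $A$
maximizes some $\langle w_i,\cdot\rangle$ on $A$.

Let $K>2p$ be an integer. Give a spanning pattern the weight $K^{r\,\#A(Z)}$
and any other pattern the weight $0$. Put $B=1+(12Cp)^r$. We claim that a
family on $Ks$ rows can be reduced by deletions to $s$ rows so that its total
weight is multiplied by at most $BK^{-r}$.

Put $T=\lfloor(K-1)s/p\rfloor\ge Ks/(4p)$. Choose $t_1,\dots,t_{p-1}$
independently and uniformly from $\{1,\dots,T\}$, and let
$t_p=(K-1)s-\sum_{i<p}t_i$. Delete $t_i$ times with $w_i$, for $i=1,\dots,p$.
Fix a spanning $Z$, and let $v_i$ maximize $\langle w_i,\cdot\rangle$ on
$A(Z)$. If the set of rows is still $A(Z)$ at the end, it was so throughout,
and the final vector of column sums is
\[
c(Z)-(K-1)s\,v_p-\sum_{i<p}t_i(v_i-v_p).
\]
This vector must then lie in $\{0,\dots,2Cs\}^r$. The vectors $v_i-v_p$ span
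$\R^r$, so the displayed expression takes each value with probability at most
$T^{-r}$. Hence the set of rows is unchanged with probability at most
$(3Cs/T)^r\le(12Cp/K)^r$. Otherwise the weight of $Z$ is multiplied by at most
$K^{-r}$. Taking expectations proves the claim.

Now take $K=\lceil\exp\sqrt{\ln n}\,\rceil$, and let $\ell$ be maximal with
$s_0K^\ell\le n/2$; thus $\ell\le\sqrt{\ln n}$. Delete down to $s_0K^\ell$ rows
and apply the claim $\ell$ times. The final family separates, so its weight is
at least $1$. Therefore $mK^{r\,\#V}(BK^{-r})^\ell\ge1$, and
\[
m\ge\Bigl(\frac{n}{2s_0K}\Bigr)^rK^{-r\,\#V}B^{-\ell}
=n^r\exp(-O(\sqrt{\ln n})).\qedhere
\]
\end{proof}

\begin{corollary}[optimality of $F^\ast$]\label{cor:optimal}
As $nr\to\infty$,
\[
\log_2\mu(n,r,n)=(1+o(1))\,\theta(n,r)=(1+o(1))\log_2\#F^\ast .
\]
If $n$ or $r$ is fixed, then $\mu(n,r,n)=\Theta(\#F^\ast)=\Theta((nr)^k)$.
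\end{corollary}

\begin{proof}
We have $\mu(n,r,n)\le\#F^\ast$, and the estimates of Corollary~\ref{cor:size}
hold for $\#F^\ast$ by the same proof. The lower bound for fixed $n$ is
Theorem~\ref{th:lower}(i), and for fixed $r$ it follows from
Theorem~\ref{th:lower}(ii).

In general, put $\lambda=\log_2(nr)$, $n'=\lceil n/2\rceil$ and $k'=k(n',r)$,
so $k'\ge k-1$. Part (ii) gives
$\log_2\mu\ge\theta(n',r)-O(k\log(k+1))$. Let $j$ attain the maximum
$\theta=\theta(n,r)$. If $j\le k'$, then $\theta(n',r)\ge\theta-k$. Otherwise
$j=k=k'+1$ and $n<2^k$. In that case
$\theta(n',r)\ge(k-1)(\lambda-k)\ge\theta-\lambda$, while part (i) gives
$\log_2\mu\ge k(\lambda-2k)=\theta-k^2$. Finally
$\min\{\lambda,k^2\}\le k\sqrt\lambda=o(\theta)$ by \eqref{eq:theta}.
\end{proof}

\begin{corollary}[no polynomial size]\label{cor:nopoly}
Let $\varphi$ be any function. Separating families of invariant tropical
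polynomials of degree at most $\varphi(n)$ cannot have size bounded by a
polynomial in $nr$ for all $n$ and $r$. The same holds for degree at most
$\varphi(r)\,n$.
\end{corollary}

\begin{proof}
Suppose the size is $O((nr)^q)$ with $q\in\N$. In the first case fix $n=2^q$
and let $r\to\infty$ in Theorem~\ref{th:lower}(i). In the second fix $r=q+1$
and use Theorem~\ref{th:lower}(iii).
\end{proof}

Thus degree $O(nr)$ is too low for polynomial size. Any larger power of $nr$
is enough. The construction uses the classical principle that sufficiently
many projections in general position determine a finite point set
\cite{Renyi}; projections of rank up to $q$ keep the entries small.

\begin{proposition}[explicit families of polynomial size]\label{prop:explicit}
For every integer $q\ge1$ there is an explicit generating family of at most
$2nr\binom{n+q}{q}$ invariant tropical polynomials of degree at most
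$4(nr)^{1+1/q}$.
\end{proposition}

\begin{proof}
Choose a prime $p$ with $(2nr)^{1/q}\le p\le2(2nr)^{1/q}$, a basis of
$\mathbb F_{p^q}$ over $\mathbb F_p$, and $2nr$ distinct elements
$\xi\in\mathbb F_{p^q}$. Let $R_\xi\in\{0,\dots,p-1\}^{r\times q}$ have as rows
the coordinate vectors of $1,\xi,\dots,\xi^{r-1}$. The family consists of the
single-column basic polynomials and the functions $M\mapsto b_c(MR_\xi)$ with
$c\in\N^q$, $0<|c|\le n$. The degrees are at most $nr(p-1)$, and the size is
as stated.

A nonzero polynomial of degree less than $r$ has fewer than $r$ roots. So any
$r$ of the $R_\xi$, placed side by side, have rank $r$ modulo $p$, hence over
$\R$. Thus a nonzero real row vector is annihilated by at most $r-1$ of them.
Let $x$ have different multiplicities in $[M]$ and $[M']$. The two matrices
have fewer than $2n$ rows $y\ne x$, so some $\xi$ has $yR_\xi\ne xR_\xi$ for
all of these. Then $[MR_\xi]\ne[M'R_\xi]$, which some $b_c$ detects. Apply
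Proposition~\ref{prop:criterion}.
\end{proof}

\section{Arbitrary permutation groups}\label{sec:general}

A higher polynomial degree allows a linear number of generators, for every
group. Let $G\le S_N$ with $N\ge2$, and put $q=N-1$. Write $x^\downarrow$ for
the nonincreasing rearrangement of $x\in\R^N$,
$\varepsilon_i(x)=x^\downarrow_1+\dots+x^\downarrow_i$ for its partial sums,
and $\gamma_i(x)=x^\downarrow_i-x^\downarrow_{i+1}$, $1\le i\le q$, for its
\emph{gaps}.

For $t\ge0$, let $\sigma(x,t)$ be the ordered partition of $\{1,\dots,N\}$
obtained by sorting the coordinates of $x$ and cutting at the gaps larger than
$t$. An \emph{$L$-labelling} is a $G$-invariant function $a$ from ordered
partitions to $\{0,\dots,L-1\}$ that vanishes on the partition with one block.
Define
\[
\phi_a(x):=\int_0^\infty a(\sigma(x,t))\,dt .
\]
This function is $G$-invariant. On each chamber of the braid arrangement it is
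a Lov\'asz extension \cite{Lovasz} in the gaps. Explicitly, for $\pi\in S_N$
and $\tau\in S_q$ consider the cone
\[
C_{\pi,\tau}:=\{x:\ x_{\pi(1)}\ge\dots\ge x_{\pi(N)},\ \
\gamma_{\tau(1)}\ge\dots\ge\gamma_{\tau(q)}\}.
\]
These cones form the barycentric subdivision of the braid fan. Let
$\sigma_i^{\pi,\tau}$ be the ordered partition obtained by cutting the list
$\pi(1),\dots,\pi(N)$ after the positions $\tau(1),\dots,\tau(i)$. With
$\gamma_{\tau(q+1)}:=0$, we have on $C_{\pi,\tau}$
\begin{equation}\label{eq:lovasz}
\phi_a=\sum_{i=1}^q\bigl(\gamma_{\tau(i)}-\gamma_{\tau(i+1)}\bigr)\,
a(\sigma_i^{\pi,\tau}).
\end{equation}

\begin{lemma}[convexification]\label{lem:convex}
For every $L$-labelling $a$, the function
\[
f_a:=\phi_a+L\sum_{i<j}|\gamma_i-\gamma_j|
+4LN\sum_{i<j}\max\{x_i,x_j\}+2LN\varepsilon_N
\]
is a $G$-invariant tropical polynomial of degree at most $2LN^3$ with zero
coefficients.
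\end{lemma}

\begin{proof}
Every summand is invariant, and is linear with integer slopes on each closed
cone $C_{\pi,\tau}$, hence continuous. Convexity can therefore be checked
across the walls between these cones.

In \eqref{eq:lovasz}, each gap has a coefficient of absolute value at most
$L$. Across a wall $\gamma_i=\gamma_j$ inside a braid chamber, the two linear
pieces of $\phi_a$ thus differ by $\lambda(\gamma_i-\gamma_j)$ with
$|\lambda|\le2L$. Adding $L|\gamma_i-\gamma_j|$ makes the function convex
there, and the other terms are linear across this wall.

In $\psi:=\phi_a+L\sum_{i<j}|\gamma_i-\gamma_j|$, each gap has a coefficient of
absolute value at most $Lq$, so each $x_i$ has one of absolute value at most
$2LN$. Across a wall $x_i=x_j$, the pieces of $\psi$ differ by
$\lambda(x_i-x_j)$ with $|\lambda|\le4LN$. Adding $4LN\max\{x_i,x_j\}$ makes
the function convex there.

So $f_a$ is the maximum of its linear pieces. The last summand makes all
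slopes nonnegative. Every cone contains $\one$, so the slopes of each piece
sum to $f_a(\one)=2LN^3$.
\end{proof}

We shall choose the labels at random. A \emph{difference vector of range $L$}
is the difference of two independent uniform vectors in $\{0,\dots,L-1\}^m$.
It lies in a given subspace of dimension $i$ with probability at most
$L^{-(m-i)}$, because on that subspace some $i$ coordinates determine the
others. For $m=q$ we need a stronger bound. Karingula and Lovett \cite{KL}
proved an estimate of the required type for uniformly distributed entries. Our
entries are not uniform, so we give a proof, by the swapping method of Kahn,
Koml\'os, and Szemer\'edi \cite{KKS}.

\begin{lemma}[singularity]\label{lem:singular}
Let $L=64N^{13}$, and let $\xi_1,\dots,\xi_q\in\Z^q$ be independent difference
vectors of range $L$. They are linearly dependent with probability less than
$N^{-3q}$.
\end{lemma}

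\begin{proof}
Let $\mathcal E_i$ be the event that $\xi_1,\dots,\xi_{i-1}$ are linearly
independent and $\xi_q$ lies in their span. By symmetry, the probability in
question is $\sum_{i=1}^q\Pr(\mathcal E_i)$. Given $\mathcal E_i$, the vectors
$\xi_1,\dots,\xi_{q-1}$ are linearly independent with probability at least
$1-\sum_{t\ge2}L^{-t}\ge1/2$. Hence the sum is at most
$2q\Pr(\mathcal E_q)$. Moreover
\[
\Pr(\mathcal E_q)=\sum_WP(W)\,\rho(W),
\]
where $W$ runs over linear hyperplanes, $P(W)$ is the probability that
$\xi_1,\dots,\xi_{q-1}$ span $W$, and $\rho(W)=\Pr(\xi_q\in W)$.

Put $\ell=N^6$, $K=64N^7$ and $\delta=2q/K\le1/(32N^6)$. Then $\xi_q$ is
distributed as $\zeta+\ell\chi$, with independent difference vectors
$\zeta,\chi$ of ranges $\ell,K$. Put $\rho'(W)=\Pr(\zeta\in W)$, and write
$W=w^\perp$ with $\|w\|_\infty=1$. The event $\zeta+\ell\chi\in W$ requires
$|\langle w,\chi\rangle|<q$. This has probability at most $\delta$, as one sees
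by fixing all coordinates of $\chi$ except one with $|w_i|=1$. Also
$\langle w,\zeta\rangle$ is a difference of two independent, identically
distributed variables, so by Cauchy--Schwarz its most likely value is $0$.
Therefore
\begin{equation}\label{eq:swap}
\rho(W)\le\delta\rho'(W).
\end{equation}

Put $s=\lfloor q/2\rfloor$. The hyperplanes with $\rho'(W)<2\ell^{-(q-s)}$
contribute at most $2\delta N^{-3q}$ to $\Pr(\mathcal E_q)$. Let $W$ be any
other hyperplane, and take independent copies $\zeta_1,\dots,\zeta_s$ of
$\zeta$, independent of the $\xi_i$. With probability at least
$(\rho'(W)/2)^s$ they are linearly independent vectors of $W$. If in addition
$\xi_1,\dots,\xi_{q-1}$ span $W$, then some $q-1-s$ of these complete the
$\zeta_i$ to a basis of $W$, and the other $s$ lie in $W$. So
\[
P(W)\,(\rho'(W)/2)^s\le\binom{q-1}{s}\rho(W)^s\,P'(W),
\]
where $P'(W)$ is the probability that
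$\zeta_1,\dots,\zeta_s,\xi_1,\dots,\xi_{q-1-s}$ span $W$. By \eqref{eq:swap}
and $\sum_WP'(W)\le1$, these hyperplanes contribute at most
\[
2^{q-1}(2\delta)^s\delta\le2^{q-2}(16N^6)^{-q/2}=2^{-q-2}N^{-3q}.
\]
The lemma follows from $2q(2\delta+2^{-q-2})<1$.
\end{proof}

\begin{theorem}[size and degree together]\label{th:general}
For every $G\le S_N$ with $N\ge2$, the semifield of $G$-invariant tropical
rational functions has generating families of invariant tropical polynomials
with each of the following bounds:
\begin{itemize}
\item[\textup{(i)}] at most $2N-1$ members, of degree at most $128N^{16}$;
\item[\textup{(ii)}] at most $(2+3/\eta)N$ members, of degree at most
$4N^{3+\eta}$, for any given $\eta>0$;
\item[\textup{(iii)}] $O(N^2\log^2N)$ members, of degree at most
$\max\{N,\binom N2\}$.
\end{itemize}
\end{theorem}

\begin{proof}
Each family will contain $\varepsilon_1,\dots,\varepsilon_N$ and have zero
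coefficients. By Proposition~\ref{prop:criterion}, it is enough that its other
members distinguish any $x,y$ in different orbits with
$x^\downarrow=y^\downarrow$.

(i) and (ii). Choose $L$-labellings $\mathbf a=(a_1,\dots,a_m)$ with values
that are independent and uniform on the orbits of ordered partitions having at
least two blocks. Adjoin $f_{a_1},\dots,f_{a_m}$ to the family. For a triple
$(\pi,\pi',\tau)$, let $I$ be the set of $i$ for which $\sigma_i^{\pi,\tau}$
and $\sigma_i^{\pi',\tau}$ lie in different $G$-orbits. These two partitions
have $i+1$ blocks, so all the orbits that occur for $i\in I$ are distinct.
Hence
\begin{equation}\label{eq:vectors}
\mathbf a(\sigma_i^{\pi,\tau})-\mathbf a(\sigma_i^{\pi',\tau}),\qquad i\in I,
\end{equation}
are at most $q$ independent difference vectors of range $L$ in $\Z^m$.

For (i) take $m=q$ and $L=64N^{13}$. For (ii) take $m=q+\lceil3q/\eta\rceil$
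and $L=\lceil N^\eta\rceil$. In both cases the vectors \eqref{eq:vectors} are
linearly dependent with probability less than $N^{-3q}$. For (i) this is
Lemma~\ref{lem:singular}, and for (ii) it follows from
$\sum_{i<q}L^{-(m-i)}<L^{-(m-q)}$. There are $N!^2\,q!\le N^{3q}$ triples. So
we can fix $\mathbf a$ such that the vectors \eqref{eq:vectors} are linearly
independent for every triple. The sizes are as claimed, and so are the degrees,
by Lemma~\ref{lem:convex}.

Suppose that $x^\downarrow=y^\downarrow$ and that all $f_{a_j}$ agree at $x$
and $y$. Then all $\phi_{a_j}$ agree too, since $f_a-\phi_a$ is symmetric. The
points have the same gaps, so $x\in C_{\pi,\tau}$ and $y\in C_{\pi',\tau}$ for
some triple. By \eqref{eq:lovasz} and linear independence,
$\gamma_{\tau(i)}=\gamma_{\tau(i+1)}$ for all $i\in I$. If all gaps vanish,
then $x=y$. Otherwise let $i$ be the number of positive gaps, so that
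$i\notin I$. The partitions $\sigma_i^{\pi,\tau}$ and $\sigma_i^{\pi',\tau}$
list the level sets of $x$ and of $y$ in decreasing order of value. Some
$g\in G$ carries the first to the second, and then $g\cdot x=y$.

(iii) We take random tropical sums of the separating invariants of
\cite[Theorem~1.3]{Derksen}. Let $\Omega$ be the set of $G$-orbits of
rearrangements $z$ of $(0,1,\dots,N-1)$. For nonempty $A\subseteq\Omega$, let
$h_A(x)$ be the maximum of $\langle z,x\rangle$ over all $z$ in the orbits
belonging to $A$. This is an invariant of degree $\binom N2$. Say that $z$
\emph{sorts} $x$ if $x_i>x_j$ implies $z_i>z_j$, and let $S(x)\subseteq\Omega$
be the set of orbits containing a vector that sorts $x$. By the rearrangement
inequality, $h_A(x)=\sum_i(N-i)x^\downarrow_i$ if and only if $A$ meets $S(x)$.

Let $x^\downarrow=y^\downarrow$, with $x,y$ in different orbits. Then $S(x)$
and $S(y)$ are disjoint: if $z$ sorts $x$ and $g\cdot z$ sorts $y$, then
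$g\cdot x=y$. Assume $\#S(x)\ge\#S(y)$, and choose the integer $t$ with
$1/4<2^{-t}\#S(x)\le1/2$; thus $1\le t\le\log_2N!+2$. Let $A$ contain each
orbit independently with probability $2^{-t}$. With probability at least
$(1-e^{-1/4})/2>1/10$ it meets $S(x)$ and misses $S(y)$, and then
$h_A(x)\ne h_A(y)$.

Sample $\lceil20N\ln N\rceil$ sets for each $t$ in this range, discarding empty
ones. A given pair $(S(x),S(y))$ is served by none of them with probability
less than $N^{-2N}$. There are at most $N^{2N}$ such pairs, since $S(x)$
depends only on the weak order of the coordinates of $x$. So some sample
serves all pairs.
\end{proof}

\begin{remark}[what remains open]
At least $N$ generators are always needed, and the alternating group needs
degree $\binom N2$ \cite[Corollaries~4.5 and~4.9]{K2}. We do not know whether
$O(N)$ generators of degree $O(N^2)$ always exist, and the families of
Theorem~\ref{th:general} are not explicit. For the row action, we have not
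closed the gap between the constants $1/2$ and $55$ in Theorem~\ref{th:gen},
and we do not know whether the factor $\exp(-O(\sqrt{\ln n}))$ in
Theorem~\ref{th:lower}(iii) can be replaced by a constant for $C\ge2$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ABN} J.~L. Arocha, J.~Bracho, V.~Neumann-Lara, On the minimum size of
tight hypergraphs, J.~Graph Theory 16 (1992) 319--326.

\bibitem{BT} R.~Balan, E.~Tsoukanis, $G$-invariant representations using
coorbits: bi-Lipschitz properties, preprint (2023).

\bibitem{CIMP} J.~Cahill, J.~W. Iverson, D.~G. Mixon, D.~Packer,
Group-invariant max filtering, Found. Comput. Math. 25 (2025).

\bibitem{Derksen} H.~Derksen, Tropical invariants for permutation group
actions, arXiv:2512.13452.

\bibitem{DLRZ} K.~Diao, G.~Liu, D.~Rautenbach, P.~Zhao, A note on the least
number of edges of 3-uniform hypergraphs with upper chromatic number 2,
Discrete Math. 306 (2006) 670--672.

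\bibitem{FP} P.~Frankl, J.~Pach, On the number of sets in a null $t$-design,
European J. Combin. 4 (1983) 21--23.

\bibitem{KKS} J.~Kahn, J.~Koml\'os, E.~Szemer\'edi, On the probability that a
random $\pm1$-matrix is singular, J.~Amer. Math. Soc. 8 (1995) 223--240.

\bibitem{KL} S.~R. Karingula, S.~Lovett, Singularity of random integer
matrices with large entries, arXiv:2010.12081.

\bibitem{Kubo2019} S.~Kubo, Basic $r$-symmetric tropical polynomials,
J.~Pure Appl. Algebra 223 (2019) 72--85.

\bibitem{K1} S.~Kubo, Stable complete coordinates for multisets of points via
basic $r$-symmetric tropical polynomials, arXiv:2606.30184.

\bibitem{K2} S.~Kubo, The basic tropical polynomials generate the semifield of
$r$-symmetric tropical rational functions, arXiv:2608.06857.

\bibitem{Lovasz} L.~Lov\'asz, Submodular functions and convexity, in:
Mathematical Programming: The State of the Art, Springer, 1983, 235--257.

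\bibitem{Renyi} A.~R\'enyi, On projections of probability distributions,
Acta Math. Acad. Sci. Hungar. 3 (1952) 131--142.

\bibitem{Zhuk} D.~Zhuk, No-rainbow problem and the surjective constraint
satisfaction problem, in: Proc. 36th ACM/IEEE Symposium on Logic in Computer
Science (LICS), 2021.

\end{thebibliography}

\end{document}
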